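# Polymers and manifolds in static random flows: two-loop dynamics and an exact bound on the roughness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exponents of a $D$-dimensional elastic manifold in a static non-potential random flow in $d$ dimensions have been known to one loop. For directed manifolds we obtain the dynamical exponent to two loops,
$$z=2+\frac{\kappa\,\theta}{d-1}+z_2\,\theta^2+O(\theta^3),\qquad \theta=2\zeta-2+D .$$
Here $\zeta$ is the roughness exponent and $\kappa$ is the ratio of potential to divergenceless disorder. The coefficient $z_2$ is an explicit convergent integral, which we evaluate in closed form at large $d$. For long-range (LR) disorder this fixes all exponents to second order. It shows that a purely divergenceless LR flow traps a polymer, an effect absent at one loop and in the Hartree approximation. For short-range (SR) disorder it is a new relation between $z$ and $\zeta$. We also prove a fluctuation-response inequality valid at any disorder strength. Under dynamical scaling with finite $z$, it yields the conjectured bound $\zeta\ge(4-D)/(2+d)$.

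## 1 Introduction

This paper concerns an elastic manifold, for instance a polymer ($D=1$), which diffuses in a velocity field that is random in space and constant in time. The field has both a potential and a divergenceless part. The model is of interest for two reasons. It is a simple disordered system without detailed balance, in which one can ask how much glassy behavior survives. It also shows how elasticity lets a flow trap an object, even when the flow cannot trap a point particle.

For the particle ($D=0$), two-loop exponents are known for SR disorder [4] and for LR disorder [5,6]. Superdiffusion in weakly self-similar incompressible flows has recently been proved [7]. For $D>0$, Le Doussal, Cugliandolo and Peliti solved the directed model at $d=\infty$ and gave a Hartree approximation at finite $d$ [3]. Wiese and Le Doussal constructed the renormalized field theory and found its fixed points at one loop [1,2]. To our knowledge, no higher order has been computed since.

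Three questions remained open.

1. What is the next order? The Hartree approximation reproduces the one-loop LR exponents, and it was not known where it fails for manifolds.
2. Does a divergenceless LR flow trap a manifold? Both [1] and [3] give $z=2$ and a finite mobility, although [3] suspected that this holds only at $d=\infty$.
3. Is the Flory value a lower bound for $\zeta$? This was conjectured in [2] on the basis of the one-loop result.

We answer the first question for directed LR disorder, and for $z$ as a function of $\zeta$ for directed SR disorder. The answer to the second is yes. The answer to the third is also yes, provided dynamical scaling holds. The two-loop results are perturbative and rest on the renormalizability established in [1], following [8]. The inequality behind the third answer is rigorous.

Section 2 defines the model. Section 3 contains the two-loop calculation and section 4 the inequality. The results are collected in section 5. Integrals are evaluated in the appendices.

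## 2 Model and physical observables

### 2.1 The model

The position $r(x,t)\in\mathbb R^d$, with $d\ge2$, obeys
$$\partial_t r=\nabla^2 r+F(r,x)+\xi ,\qquad \langle\xi_\alpha(x,t)\xi_\beta(x',t')\rangle=2\delta_{\alpha\beta}\,\delta^D(x-x')\,\delta(t-t'). \tag{1}$$
For a *directed* manifold, the Gaussian force has the correlations
$$\overline{F_\alpha(r,x)F_\beta(r',x')}=\delta^D(x-x')\int_k e^{ik\cdot(r-r')}\Delta_{\alpha\beta}(k),\qquad \Delta=g_TP^T+g_LP^L . \tag{2}$$
$P^T$ and $P^L$ are the transversal and longitudinal projectors. The measure $\int_k$ includes a factor $|k|^{a-d}$ and is normalized so that
$$\int_k k^{2m}e^{-Ck^2}=(a/2)_m\,C^{-a/2-m}, \tag{3}$$
where $(\cdot)_m$ is the Pochhammer symbol. Disorder is LR for $a<d$ and SR for $a=d$. We take $g_T>0$ and write
$$\kappa=g_L/g_T,\qquad \bar\kappa=\kappa/(d-1).$$
For an *isotropic* manifold all monomers feel the same force $F(r)$. That case appears only in section 5.3.

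### 2.2 Physical observables

Distances scale as $r\sim x^\zeta$ and times as $t\sim x^z$. A monomer moves as $r\sim t^\nu$, and a small force $f$ produces a velocity $v\sim f^\phi$. For directed manifolds [1],
$$\nu=\frac\zeta z,\qquad \phi=\frac{z-\zeta}{2-\zeta}. \tag{4}$$
Trapping means $\phi>1$, which is equivalent to $z>2$.

### 2.3 Dimensional analysis and one-loop results

Let $h=D/2$ and $\zeta_0=1-h$, with $D<2$. Disorder is relevant when $\varepsilon=2-\zeta_0a>0$, that is, for $a<a_c=2/\zeta_0$. The Flory exponent is $\zeta_F=(4-D)/(2+a)$. We expand in $\theta=2(\zeta-\zeta_0)$ and use two results of [1].

- For LR disorder, $\kappa$ is not renormalized and $\zeta=\zeta_F$ to all orders. Hence $\theta=2\varepsilon/(a+2)$.
- For SR disorder the stable fixed point has $\kappa=1$. The vertex has the anomalous dimension
$$\gamma_\Delta=(d+2)\zeta-(4-D)=\tfrac12\tilde R\,\theta+O(\theta^2),\qquad \tilde R=\frac d{d-2}\left[2^{D-1}\Gamma(h)\right]^{-d/2}. \tag{5}$$

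## 3 Field theoretic treatment at two-loop order

### 3.1 General considerations

The dynamical action is
$$J=\int_{x,t}\left[\tilde r\cdot(\partial_t-\nabla^2)r-\tilde r^2\right]-\int_x\int_{t>t'}\int_k \tilde r(x,t)\cdot\Delta(k)\,\tilde r(x,t')\,e^{ik\cdot[r(x,t)-r(x,t')]} . \tag{6}$$
The free response function is $R(x,t)=\Theta(t)(4\pi t)^{-h}e^{-x^2/4t}$. The free correlator $C(x,t)=\langle[r(x,t)-r(0,0)]^2\rangle/2d$ is even in $t$ and satisfies
$$\partial_tC=R\quad(t>0),\qquad C(0,t)=(4\pi)^{-h}|t|^{\zeta_0}/\zeta_0 .$$

The friction $\eta$, which multiplies $\tilde r\,\partial_tr$, is renormalized, and so is the noise $\eta T$, which multiplies $\tilde r^2$. The stiffness is not [1]. Let $\gamma_\eta$ and $\gamma_T$ be the derivatives of $\ln\eta$ and $\ln T$ with respect to the logarithm of the length scale $L$. Since $r^2\sim TL^{2-D}$ and $t\sim\eta L^2$, at a fixed point
$$\gamma_T=\theta,\qquad z=2+\gamma_\eta . \tag{7}$$

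A single vertex produces a noise kernel and a friction kernel,
$$N(\tau)=g_T\,\frac{d-1+\kappa}d\,C(0,\tau)^{-a/2},\qquad \Sigma(\tau)=p\,\frac a2\,\frac{R(0,\tau)}{C(0,\tau)}\,N(\tau),\qquad p=\frac{\bar\kappa}{1+\bar\kappa}. \tag{8}$$
The corrections are $\delta(\eta T)=\int N\,d\tau$ and $\delta\eta=\int\tau\Sigma\,d\tau$, cut off at $\tau=L^2$. With $\lambda=g_TC(0,1)^{-a/2}$ they give $\gamma_\eta=2\kappa\lambda/d$ and $\gamma_T=2(d-1)\lambda/d$. At leading order, therefore,
$$\lambda^*=\frac{d\,\theta}{2(d-1)},\qquad z=2+\bar\kappa\,\theta . \tag{9}$$

We classify the two-loop diagrams by the number of lines that join the two vertices. Those with one line are reducible. Each vertex has an even number of legs, so a diagram with two lines has both external legs on the same vertex. It is a propagator insertion in (8) and belongs to the Hartree approximation. The diagrams with three or more lines are the new contribution.

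### 3.2 Diagrams with two lines

These are summed by using dressed functions in (8). We rederive the resulting equation of [3], leaving $\zeta$ free because this is needed for SR disorder.

Put $y=2/z$, $E(u)=\Gamma(1+u)\cos\frac{\pi u}2$ and $G(u)=\Gamma(u)\sin\frac{\pi u}2$. Take the scaling forms
$$R(q,\omega)=\left[q^2+\eta_0(-i\omega)^y\right]^{-1},\qquad N=n_0\tau^{-\mu},\qquad \Sigma=\sigma_0\tau^{-1-y}.$$
The relation $\int_0^\infty\Sigma\,(1-e^{i\omega\tau})\,d\tau=\eta_0(-i\omega)^y$ gives $\eta_0=\sigma_0\Gamma(1-y)/y$. With $A_0=(4\pi)^{-h}\Gamma(\zeta_0)$, the momentum integrals are
$$R(0,\tau)=\frac{A_0\,\eta_0^{-\zeta_0}}{\Gamma(y\zeta_0)}\,\tau^{y\zeta_0-1},\qquad \int_q|R(q,\omega)|^2=A_0\left(\eta_0|\omega|^y\right)^{-1-\zeta_0}\frac{\sin(\pi y\zeta_0/2)}{\sin(\pi y/2)} .$$
The noise spectrum is $N(\omega)=\pi n_0\mu|\omega|^{\mu-1}/E(\mu)$. Hence
$$C(0,\tau)=\int\frac{d\omega}{2\pi}(1-\cos\omega\tau)N(\omega)\int_q|R|^2=\frac{\pi n_0\mu A_0\,\eta_0^{-1-\zeta_0}\sin(\pi y\zeta_0/2)}{2y\zeta\,G(y\zeta)\,E(\mu)\sin(\pi y/2)}\;\tau^{y\zeta},$$
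with $\mu=y(1-\theta/2)$. When these expressions are inserted into the ratio $\Sigma/N$ of (8), all amplitudes cancel:
$$E(y)\,G(y\zeta_0)=p\;\frac{a\zeta}{4-D-2\zeta}\;E(\mu)\,G(y\zeta). \tag{10}$$

For LR disorder the fraction equals 1. Write $y=1-s$ and use $E(1-s)=\frac\pi2s\,[1-s\psi(2)+O(s^2)]$, where $\psi$ is the digamma function. To the required order, (10) becomes
$$p=\frac{s\,(1+\Lambda\theta/2)}{s+\theta/2-s\theta/2},\qquad \Lambda(D)=\psi(2)-\psi(\zeta_0)-\frac\pi2\cot\frac{\pi\zeta_0}2 . \tag{11}$$
Solving for $z=2/(1-s)$ gives
$$z_H=2+\bar\kappa\,\theta-\tfrac12\,\bar\kappa(1+\bar\kappa)\,\Lambda\,\theta^2+O(\theta^3). \tag{12}$$

### 3.3 Diagrams with three or more lines

Let vertex $i=1,2$ sit at $x_i$, with times $t_i>t_i'$ and wave vector $k_i$. Define $x=x_1-x_2$, $\tau_i=t_i-t_i'$, $\Delta_i=\Delta(k_i)$, $C_i=C(0,\tau_i)$ and $R_i=R(0,\tau_i)$. The two exponentials average to
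$$\mathcal E=\exp\left(-k_1^2C_1-k_2^2C_2-2k_1\!\cdot\!k_2\,C_{12}\right),$$
$$2C_{12}=C(x,t_1-t_2')+C(x,t_1'-t_2)-C(x,t_1-t_2)-C(x,t_1'-t_2'). \tag{13}$$

Put $\chi_i(s)=R(x,t_i-s)-R(x,t_i'-s)$. Contracting the response field at $t_1$ or at $t_1'$ with the exponentials brings down $iV_1$ or $iV_1'$ respectively, where
$$V_1=\chi_2(t_1)\,k_2,\qquad V_1'=R_1k_1+\chi_2(t_1')\,k_2 .$$
The vectors $V_2$ and $V_2'$ follow by exchanging 1 and 2. Each factor $\chi$ and each power of $C_{12}$ is one line between the vertices.

*Friction.* Shift $r\to r+vt$ and compute the mean force at $(x_1,t_1)$ to first order in $v$. Three response fields are contracted, and the shift contributes $iv\cdot(\tau_1k_1+\tau_2k_2)$. The force is $-\delta\eta\,v$, so the integrand for $\delta\eta$ is $\mathcal F\mathcal E$, with
$$\mathcal F=-\frac1d\left[(\tau_1k_1+\tau_2k_2)\cdot\Delta_1V_1'\right]\left[V_2\cdot\Delta_2V_2'\right]. \tag{14}$$

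*Noise.* Two response fields remain external. They lie either both on vertex 1, or at either end of each vertex. The integrand for $\delta(\eta T)$ is $\mathcal N\mathcal E$, with
$$\mathcal N=-\frac1d\left\{\operatorname{tr}\Delta_1\,\left[V_2\cdot\Delta_2V_2'\right]+\tfrac12\,\Delta_1(V_1+V_1')\cdot\Delta_2(V_2+V_2')\right\}. \tag{15}$$
The factor $\frac12$ arises because the noise correlator is $2\eta T$. In the first term it is compensated by the two time orderings of vertex 1.

Let $[\cdots]_{\ge3}$ denote the removal of all terms with fewer than three lines. Set $a=a_c$, $t_1=1$, $t_1'=0$ and $g_T=C(0,1)^{a/2}$, and define
$$\begin{pmatrix}X_\eta\\X_N\end{pmatrix}=\int d^Dx\int_{t_2>t_2'}\int_{k_1}\int_{k_2}\left[\begin{pmatrix}\mathcal F\\\mathcal N\end{pmatrix}\mathcal E\right]_{\ge3}. \tag{16}$$
The $k$-integrals are elementary. One expands in $C_{12}$ and uses (3) together with $\langle c^{2m}\rangle=(\frac12)_m/(\frac d2)_m$, where $c$ is the cosine of the angle between $k_1$ and $k_2$. The result is a sum of hypergeometric functions of $\rho^2=C_{12}^2/C_1C_2$. A triple integral over $|x|$, $t_2$ and $t_2'$ remains.

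*Convergence.* By the short-distance analysis of [1], only two regions can diverge.

- One vertex shrinks to a point. The divergent operators are then bilinear in the fields, so they occur only in the terms that were removed.
- The two vertices merge, at distance $\ell$. Phase space gives $\ell^{D+4}$ and the two short response lines give $\ell^{-2D}$. The integral over $k_1\approx-k_2$ gives $\ell^{-\zeta_0(2a-d+2)}$. The product is $\ell^{\zeta_0(d-a)}$.

Thus (16) converges for $d>a$, and these diagrams have no subdivergences. The integral over the overall scale is $\int^{L^2}d\tau_1/\tau_1=2\ln L$, so
$$\delta\gamma_\eta=2\lambda^2X_\eta,\qquad \delta\gamma_T=2\lambda^2(X_N-X_\eta).$$
The condition $\gamma_T=\theta$ moves the fixed point, and $z$ changes by $\delta\gamma_\eta-\bar\kappa\,\delta\gamma_T$. With (9) and (12), the coefficient of $\theta^2$ in $z$ is
$$\boxed{\,z_2=-\tfrac12\,\bar\kappa(1+\bar\kappa)\,\Lambda(D)+\frac{d^2}{2(d-1)^2}\left[(1+\bar\kappa)X_\eta-\bar\kappa X_N\right].\,} \tag{17}$$

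### 3.4 The residue in the transversal case

For $\kappa=0$ one has $\Delta_ik_i=0$. Then (14) reduces to a single term, which already has three lines:
$$\mathcal F=-\frac{g_T^2}d\,\tau_2\,k_1^2k_2^2\,(1-c^2)^2\;\chi_2(t_1')\chi_1(t_2)\chi_1(t_2'). \tag{18}$$
The angular averages are
$$\langle(1-c^2)^2c^{2m}\rangle=\frac{d^2-1}{d(d+2)}\,\frac{(1/2)_m}{(d/2+2)_m}.$$
At $a=a_c$ we also have $g_TC(0,\tau)^{-a/2}=1/\tau$ and $a/2C(0,\tau)=(4\pi)^h\tau^{-\zeta_0}$. Writing $t=t_2$ and $t'=t_2'$, we obtain
$$X_\eta=\frac{d^2-1}{d^2(d+2)}\,I_d,\qquad I_d=(4\pi)^D\int_0^1dt\int_{-\infty}^t\frac{dt'}{(t-t')^{\zeta_0}}\int d^Dx\;W(\rho^2)\,Y . \tag{19}$$
Here $W(w)={}_2F_1(\frac a2+1,\frac a2+1;\frac d2+2;w)$, and
$$Y=R(x,1-t)\times\begin{cases}R(x,1-t')\,[R(x,t')-R(x,t)],&t'>0,\\ R(x,t)\,[R(x,-t')-R(x,1-t')],&t'<0 .\end{cases} \tag{20}$$

As $d\to\infty$, $W\to1$. Appendix A then gives
$$I_\infty(D)=2\ln2+\psi\!\left(\tfrac12+\tfrac D4\right)-\psi\!\left(1-\tfrac D4\right). \tag{21}$$
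This function increases with $D$. It equals $0$, $2\ln2$ and $4\ln2$ at $D=0$, $1$ and $2$. Appendix B proves that $I_d>0$ for $D=1$ and every $d>4$.

The same integral controls large $d$ at any fixed $\kappa$ and $D$. Since $\langle c^2\rangle=1/d$, the leading order is obtained by setting $c=0$. Then $\mathcal F$ consists of (18) and a two-line term, which is removed. The first term of $\mathcal N$ also has only two lines, and the second carries an explicit factor $1/d$. Therefore
$$X_\eta=I_\infty/d+O(d^{-2}),\qquad X_N=O(1/d). \tag{22}$$

### 3.5 Short-range disorder

Now let $a=d$ and $\kappa=1$. The merging region diverges logarithmically. This divergence is the one-loop vertex correction (5), which is isotropic [1]. It multiplies $N$ and $\Sigma$ by the same factor and cancels in $(1+\bar\kappa)X_\eta-\bar\kappa X_N$, leaving a finite remainder.

The derivation of (10) used only scaling and the ratio $\Sigma/N$, so (10) still holds. Its fraction is now
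$$\frac{d\zeta}{4-D-2\zeta}=1+\frac{\gamma_\Delta}2+O(\theta^2).$$
Thus $z$ is given by (12), with $p$ multiplied by $1+\gamma_\Delta/2$, plus the finite remainder.

The LR expression (17) at $\kappa=1$ has the same limit as $d\downarrow a$. Away from the merging region it tends to the finite remainder. The merging region generates an isotropic SR coupling of relative size $\gamma_\Delta/[\zeta_0(d-a)]$. By (8), the ratio $\delta\eta/\delta(\eta T)$ for this coupling is $p\,d/a$ instead of $p$. The pole times this mismatch multiplies $p$ by $1+\gamma_\Delta/(\zeta_0a)=1+\gamma_\Delta/2$, as above. Hence
$$z_2^{SR}(D)=\lim_{d\downarrow a_c}z_2(D,d,\kappa=1). \tag{23}$$

### 3.6 The particle limit

At $D=0$ one has $\Lambda=1$, and (16) can be evaluated for all $d$ (appendix D). Equation (17) becomes
$$z_2=-\frac{\kappa\left[d^3-5d^2+2d+4+\kappa(d^2-2d+4)\right]}{2d(d-1)^2(d-2)} . \tag{24}$$
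This is exactly the two-loop result of [5], as quoted in [3].

For SR disorder, (23) and (24) give $z_2^{SR}(0)=1$. With $d=2-\varepsilon$ and $\theta=\varepsilon+O(\varepsilon^2)$ this yields $1/\nu=2+2\varepsilon^2$, in agreement with [4]. These two checks test the combinatorial factors in (14)–(17) and the argument leading to (23).

## 4 A fluctuation-response inequality

Place (1) on a finite periodic lattice of any dimension $D$, and start from $r=0$. The fields $F(\cdot,x)$ are independent and identically distributed. Each is centered, stationary and Gaussian, with $C^1$ realizations. We assume only that, for some $j$, their spectral matrix is bounded below by a positive multiple of
$$|k|^{a-d}(1+|k|)^{-j}P^T(k),\qquad 0<a\le d .$$

Fix a unit vector $e$ and a real function $w$ with $\sum_xw(x)^2=1$. Let $U_t=\sum_xw(x)\,e\cdot r(x,t)$, and switch on a force $f\,w(x)\,e$ at time 0. Let $\mathbb E$ and $\mathbb P$ refer to noise and disorder together. At $f=0$ define the response $M(t)=\partial_f\mathbb E\,U_t$ and the fluctuation $S(t)=\mathbb E\,U_t^2$.

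**Theorem.** *There is a constant $K$, independent of the lattice size and of $w$, such that for all $t>0$ and $H\ge1$*
$$M(t)^2\le K\,S(t)\left[H^a+\int_0^t\mathbb P\big(|r(0,s)|>H\big)\,ds\right]. \tag{25}$$

The proof treats the applied force as a shift of the disorder inside a ball, and as a shift of the noise outside it. Shifts of the disorder underlie the bound of Chayes, Chayes, Fisher and Spencer [9] and roughness bounds for energy minimizers [10]. Shifts of the noise give the inequality of Dechant and Sasa [11]. The combination needs no energy function.

*Proof.* Let $\vartheta$ be smooth, compactly supported and equal to 1 on the unit ball. The field
$$b_\alpha(r)=\frac1{d-1}\,\partial_\beta\!\left[\vartheta(r)\,(r_\beta e_\alpha-r_\alpha e_\beta)\right]$$
is divergenceless and equals $e$ on that ball. Put $b_H(r)=b(r/H)$. Its Fourier transform $H^d\hat b(Hk)$ is transversal. Its Cameron–Martin norm therefore obeys
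$$\|b_H\|^2\le K_1\int d^dk\;H^{2d}|\hat b(Hk)|^2\,|k|^{d-a}(1+|k|)^j\le K_2H^a .$$

Split the applied force as $fw\,b_H(r)+fw\,[e-b_H(r)]$. Absorb the first part into $F$ by the Cameron–Martin formula. Absorb the second into the noise $\xi\,dt=\sqrt2\,dB$ by Girsanov's formula. The law of the forced process then has the density $1+f(Z_1+Z_2)+O(f^2)$, where
$$Z_1=\sum_xw(x)\,\langle F(\cdot,x),b_H\rangle,\qquad Z_2=\frac1{\sqrt2}\sum_xw(x)\int_0^t[e-b_H(r(x,s))]\cdot dB(x,s),$$
and $\langle\cdot,\cdot\rangle$ is the Cameron–Martin pairing.

We may differentiate under the expectation. Indeed $Z_1$ is Gaussian, $Z_2$ has bounded quadratic variation, and $U_t$ has finite moments because $F$ grows at most logarithmically. Hence $M=\mathbb E[U_t(Z_1+Z_2)]$.

Independence in $x$ gives $\mathbb EZ_1^2=\|b_H\|^2$. The integrand of $Z_2$ is bounded and vanishes for $|r|\le H$. Translation invariance in $x$ then gives $\mathbb EZ_2^2\le K_3\int_0^t\mathbb P(|r(0,s)|>H)\,ds$. The Cauchy–Schwarz inequality yields (25). ∎

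Now take for $w$ a mode with $\nabla^2w=-q^2w$. The shift $r\to r+fwe/q^2$ removes the force without changing the law of $F$. The stationary response is therefore exactly $1/q^2$. Dynamical scaling with finite $z$ supplies, as $q\to0$, times $t_q=O(q^{-z})$ such that
$$M(t_q)\ge\frac1{2q^2},\qquad S(t_q)=O(q^{-D-2\zeta}),\qquad \sup_{s\le t_q}\mathbb E|r(0,s)|^n=O(q^{-n\zeta}). \tag{26}$$

**Corollary.** *If (26) holds for a given $n$, then*
$$4-D\le2\zeta+a\,\frac{z+n\zeta}{a+n}. \tag{27}$$
*If it holds for all $n$, then $\zeta\ge\zeta_F$.*

*Proof.* By Markov's inequality, the integral in (25) is $O(q^{-z-n\zeta}H^{-n})$. Choose $H^{a+n}=q^{-z-n\zeta}$ and compare powers of $q$ to get (27). Letting $n\to\infty$ gives $(2+a)\zeta\ge4-D$. ∎

## 5 Results and discussion

### 5.1 Directed manifolds with long-range disorder

Here $\theta=2\varepsilon/(a+2)$ is exact, and
$$z=2+\frac{\kappa\,\theta}{d-1}+z_2\,\theta^2+O(\theta^3), \tag{28}$$
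with $z_2$ given by (17). Together with (4), this determines all exponents to second order along the whole line of fixed points.

**Large $d$.** Equations (17) and (22) give
$$z_2=\frac{I_\infty(D)-\kappa\,\Lambda(D)}{2d}+O(d^{-2}). \tag{29}$$
For the polymer, $\theta=(4-a)/(2+a)$ and
$$z_2=\frac{2\ln2-\kappa\,(1+2\ln2-\pi/2)}{2d}+O(d^{-2}).$$
The Hartree approximation misses $I_\infty$, which is of the same order in $1/d$ as the term it keeps. For a polymer with $0<\kappa<1.7$, it even gives the wrong sign for $z_2$.

**Divergenceless flows.** For $\kappa=0$ the one-loop term vanishes, and
$$z=2+\frac{(d+1)\,I_d}{2(d-1)(d+2)}\,\theta^2+O(\theta^3). \tag{30}$$
The coefficient is strictly positive for polymers in every $d>4$, which is the entire range of the LR expansion. At large $d$ it is positive for every $0<D<2$. For the polymer at large $d$,
$$z\simeq2+\frac{\ln2}d\,\theta^2,\qquad \phi\simeq1+\frac{2\ln2}{3d}\,\theta^2 .$$
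The linear mobility therefore vanishes, and $\nu$ lies below its Flory value.

For SR flows, [1] traced trapping by a divergenceless flow to the generation of potential disorder. That mechanism is irrelevant here, since no LR potential part is generated. The effect comes instead from the differences of response functions in (20), which describe internal relaxation of the chain. They vanish for a particle.

### 5.2 Directed manifolds with short-range disorder

At the stable fixed point, (23) gives
$$z=2+\frac\theta{d-1}\left[1+c_D\,\theta+O(\theta^2)\right],\qquad c_D=(a_c-1)\,z_2^{SR}(D). \tag{31}$$
At the two ends of the critical line,
$$c_0=1,\qquad \lim_{D\to2}c_D=2\ln2-\tfrac12\approx0.886 . \tag{32}$$
The second value is derived in appendix C. We have not evaluated the integral for $c_1$. The closeness of the two end values suggests $c_1\approx0.9$, but this is only an interpolation. With the estimate $\zeta\approx0.63$ of [1], it would give $z\approx2.16$ for a polymer in $d=3$.

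Under the scaling hypothesis (26), the corollary gives
$$\zeta\ge\frac{4-D}{2+d} \tag{33}$$
at any disorder strength and for any potential component. This is the bound conjectured in [2]. It gives $\zeta\ge3/5$ for polymers in $d=3$, $\zeta\ge3/4$ for polymers in $d=2$, and $\zeta\ge2/5$ for membranes in $d=3$.

The optimized estimates of [1] satisfy (33). The one-loop series truncated at fixed $D=1$ gives $0.593$ in $d=3$ and is excluded. Second moments alone already show that disorder is relevant: the free exponents $\zeta=\zeta_0$, $z=2$ violate (27) with $n=2$ exactly when $a<a_c$.

### 5.3 Isotropic manifolds

The proof of (25) also applies when all monomers feel the same flow. Apply the force $fe$ to every monomer and let $U_t$ be the displacement of the center of mass. A single shift of $F$ by $fb_H$ suffices, and the integral in (25) is summed over monomers.

For a manifold of size $L$ at $t\sim L^z$, the scaling of [1] gives $M\sim L^{2+\beta}$ and $S\sim L^{2\zeta}$. Here $\beta$ is the anomalous dimension of the stiffness. If all moments of the displacement scale with $\zeta$, the argument of the corollary gives
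$$(2+a)\,\zeta\ge4+2\beta . \tag{34}$$

## 6 Conclusion

We have carried the dynamics of directed manifolds in static random flows to two loops. The new term makes a divergenceless LR flow a trap for a polymer, and it corrects the Hartree approximation at leading order in $1/d$. Independently of perturbation theory, dynamical scaling forces a directed manifold to be at least as rough as the Flory estimate.

We have not computed the two-loop term of $\zeta$ for SR disorder, which requires the two-loop vertex. The isotropic model at two loops also remains open. It would be interesting to remove the assumption of finite $z$ from (33).

## Appendix A: The integral $I_\infty$

We use
$$(4\pi)^D\int d^Dx\prod_{i=1}^3R(x,s_i)=(s_1s_2+s_2s_3+s_3s_1)^{-h}.$$
Put $\sigma=t-t'$ and cut it off at a large value $\sigma_m$. The two negative terms of (20) combine into one, so that $I_\infty=T_1+T_2-T_3$ with
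$$T_1=\int_0^1\!dt'\!\int_0^{1-t'}\!\frac{\sigma^{h-1}d\sigma}{(1-t'^2-\sigma)^h},\quad T_2=\int_0^1\!dt\!\int_t^{\sigma_m}\!\frac{\sigma^{h-1}d\sigma}{(\sigma-t^2)^h},\quad T_3=\int_0^1\!dt\!\int_0^{\sigma_m}\!\frac{\sigma^{h-1}d\sigma}{(\sigma+1-t^2)^h}.$$
Substitute $u=\sigma/(1-t'^2-\sigma)$, $u=t^2/\sigma$ and $u=\sigma/(\sigma+1-t^2)$ respectively. With Euler's constant $\gamma_E$, this gives
$$T_1=\int_0^1\frac{u^{h-1}+u^{1-h}}{1+u}\,du,$$
$$T_2=\ln\sigma_m+1+\int_0^1\frac{1-u}u\left[(1-u)^{-h}-1\right]du=\ln\sigma_m+2-\psi(2-h)-\gamma_E,$$
$$T_3=\ln\sigma_m+2-2\ln2-\psi(h)-\gamma_E .$$
Now use $\int_0^1u^{s-1}du/(1+u)=\psi(s)-\psi(s/2)-\ln2$ and the duplication formula for $\psi$. The result is (21).

## Appendix B: Positivity of $I_d$ for the polymer

For $s_1<s_2$, the difference $R(x,s_1)-R(x,s_2)$ has zero integral. It changes sign once, from positive to negative, as $|x|$ grows. Its integral against any strictly decreasing function of $|x|$ is therefore positive. By (20), it suffices to show that $W$ times the other two response functions decreases with $|x|$.

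From (13),
$$2C_{12}=\int_{1-t}^{1-t'}R(x,u)\,du+\int_{|t'|}^{t}R(x,u)\,du .$$
If $|t'|\le t$ or $t\ge\frac12$, this is an integral of $R$ against a non-negative measure. Then $\rho$ is positive and decreasing in $|x|$. Since $W$ is increasing, the claim follows.

It remains to treat $s=-t'>t$ with $t<\frac12$. Put $\varpi=x^2/4$. Then $\rho=\rho_+-\rho_-$, where
$$\rho_\pm=\frac1{4(t+s)^{1/4}}\int_{J_\pm}\frac{e^{-\varpi/u}}{\sqrt u}\,du,\qquad J_+=[\max(s,1-t),1+s],\qquad J_-=[t,\min(s,1-t)] .$$
The interval $J_+$ has length $\min(t+s,1)$ and lies above $\frac12$. Hence
$$\rho_+\le\frac{\sqrt2}4,\qquad \rho_-\le\frac12,\qquad 0\le-\partial_\varpi\rho_+\le\frac{\rho_+}{1-t},\qquad 0\le-\partial_\varpi\rho_-\le\frac{\rho_-}t .$$

For $a=4$ and $d\ge4$, the Taylor coefficients of $W$ obey
$$\frac{(m+1)W_{m+1}}{W_m}=\frac{(m+3)^2}{m+2+d/2}\le m+\frac94 .$$
It follows that $W'(w)/W(w)\le9/[4(1-w)]$. There are two cases.

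- If $\rho\ge0$, then $\rho^2\le\frac18$ and $\partial_\varpi\ln W\le\frac{18}7\cdot\frac{\sqrt2}{4t}<\frac1t$.
- If $\rho<0$, then $\rho^2\le\frac14$ and $\partial_\varpi\ln W\le\frac{3\sqrt2}{4(1-t)}<\frac2{1-t}$.

Both bounds are below $1/[t(1-t)]$. Since $R(x,t)R(x,1-t)\propto e^{-\varpi/[t(1-t)]}$, the product decreases. Thus $I_d>0$.

## Appendix C: Short-range disorder for $D\to2$

Now $a=d=2/\zeta_0\to\infty$. At fixed positions of the vertices, $k_i^2\approx a/2C_i=O(1)$ and $C_{12}=O(1)$. The counting in powers of $c$ that led to (22) is therefore unchanged.

We must also examine ratios of times $\ell$ so small that $u=\ell^{\zeta_0}$ differs from 1. There are three such regions.

1. *The vertices merge.* Then $\rho\approx1-u$. Phase space and the short response lines give $\ell=u^{d/2}$, and the Gaussian integral gives $(1-\rho^2)^{-d/2}$. The product $(2-u)^{-d/2}$ is exponentially small.

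2. *One pair of end points approaches.* Then $|\rho|\approx(1-u)/2$. The weight $u^{d/2}[1-(1-u)^2/4]^{-d/2}$ is again exponentially small.

3. *A small vertex sits near an end of a large one.* The weight is $u\,d\ell/\ell$. Its integral $1/\zeta_0$ promotes terms of order $c^2$ to leading order, so these must be examined.

In the third region, let $k$ and $k_s$ be the wave vectors of the large and the small vertex. The small vertex multiplies the force mode $k$ by a matrix $1+m_1(k^2)+m_2(k^2)\,k_\alpha k_\beta$. The scalar part changes $N$ and $\Sigma$ by the same factor, up to relative order $1/d$. It therefore drops out of (17).

For the tensor part, put the end of the large vertex at time 0 and the ends of the small one at $t>0$ and $t-1$. The only term of order $c^2$ has three lines:

- the response field at time 0 is contracted with the small vertex, which gives $k_s$;
- the response field at time $t-1$ is contracted with the large vertex, which gives $k$;
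- one correlation line gives $k\cdot k_s$.

Its coefficient is proportional to
$$\int_0^1dt\int d^2x\;R(x,t)\,R(x,1-t)\,\left[C(x,t)-C(x,1-t)\right].$$
This vanishes by antisymmetry under $t\leftrightarrow1-t$.

Equation (29) therefore applies, with $\kappa=1$, $I_\infty(2)=4\ln2$ and $\Lambda(2)=1$. This gives (32).

## Appendix D: The particle

For $D=0$ we have $R=\Theta$, $C=|t|$ and $a=2$. Only nested time intervals and crossing intervals contribute.

Put $A=k_1^2$, $B=k_2^2$ and $Q=k_1+k_2$. The time integrals give $1/A^2Q^2$ when interval 2 lies inside interval 1, and $1/ABQ^2$ for crossing intervals. In (14), the vector $\tau_1k_1+\tau_2k_2$ becomes $2k_1/A+Q/Q^2$ and $k_1/A+Q/Q^2+k_2/B$ respectively. The $g_L^2$ terms of friction and noise then coincide, as the fluctuation-dissipation theorem requires, and they integrate to zero.

Since there are no subdivergences, we may fix the scale by $A+B=1$. Write $\{\cdots\}=\int_0^1dA\,\langle\cdots\rangle_c$ and $\varrho=4ABc^2$. After the terms with fewer than three lines are removed,
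$$X_\eta=-\frac\kappa d\,(J_1+J_3),\qquad X_N=-J_1-\frac\kappa d\left[3J_1-(d-1)J_2\right],$$
where
$$J_1=2\left\{\frac{c^2(1-c^2)}{1-\varrho}\right\}=\frac{2(d-1)}{d^2},\qquad J_2=2\left\{\frac{c^4}{1-\varrho}\right\}=\frac4{d(d-2)}+\frac2{d^2},$$
$$J_3=\left\{(1-c^2)\left[\frac{1+\varrho-4c^2}{(1-\varrho)^2}-1\right]\right\}=-\frac{2(d-1)}{d(d-2)} .$$
These values follow from expanding in $\varrho$, with $\int_0^1(4AB)^m\,dA=m!/(\frac32)_m$ and Gauss's summation formula. Substitution in (17) gives (24).
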